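\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\di}{\mathrm{d}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Zcal}{\mathcal{Z}}
\DeclareMathOperator{\spa}{span}
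\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Interpolation, power ideals, and deep lattice points in zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ardila and Postnikov attached to a list of vectors $X$ a family of polynomial spaces $C_{X,j}$, which are the external, central, and internal zonotopal spaces for $j=0,-1,-2$. They posed the problem of measuring these spaces for $j\le -3$. We solve this problem for all graphs and all even $j$. The space $C_{X,-2k}$ is the least interpolation space of the lattice points of depth at least $k$ in the zonotope, so its dimension is the number of indegree sequences of $k$-arc-connected orientations. The degree zero part of this statement is the orientation theorem of Nash-Williams. There is a version for hypergraphs, and the difficult inclusion holds for every Minkowski sum of lattice polytopes. This gives an orientation theorem for regular matroids. The proof adapts Siu's method for the invariance of plurigenera.
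\end{abstract}
\maketitle

\section{Introduction}

In two or more variables, a finite set $\Theta$ comes with no obvious space of interpolating polynomials. A canonical choice was found by Carl de Boor and Amos Ron \cite{BR}. Their \emph{least space} $\Pi(\Theta)$ contains exactly one interpolant for each function on $\Theta$, and this interpolant has the smallest possible degree. When $\Theta$ is the set of lattice points of a polytope, $\Pi(\Theta)$ is the basic object of graded Ehrhart theory \cite{RR,CP,LM}. An explicit description of it is rarely available.

The best understood examples come from the zonotope of a totally unimodular list $X$. Olga Holtz and Amos Ron \cite{HR} treat three sets: all of its lattice points, those of a generic translate, and the interior ones. The least spaces of these sets are the external, central, and internal $\Pcal$-spaces. Each is the kernel of an ideal generated by powers of linear forms. For graphs, the first two were also studied in \cite{PS}. Matthias Lenz \cite{Lenz} proved that the internal space also solves the interpolation problem when it acts on the box spline by differentiation.

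Federico Ardila and Alexander Postnikov \cite{AP} placed the three spaces in a family $C_{X,j}$, where they correspond to $j=0,-1,-2$. For $j\ge -2$, the dimension is given by deletion and contraction. They proposed the problem of measuring $C_{X,j}$ for $j\le -3$. What is known in this range is mostly negative. The deletion-contraction sequence need not be exact \cite{CL}, and for $j\le -6$ the Hilbert series is not an invariant of the matroid \cite{APc}.

In this paper we show that for graphs, the link with lattice points survives for all even $j$. Each time $j$ drops by two, one more layer of lattice points is removed from the zonotope.

\medskip

Our setup is as follows. Let $U$ be a real vector space of dimension $d\ge 1$, let $\Lambda\subseteq U$ be a lattice, and let $\Lambda^*\subseteq U^*$ be the dual lattice. We view the elements of $\sym(U)$ as polynomial functions on $U^*$ and write $p_y$ for the linear form given by $y\in U$. Let $X=(X_1,\ldots,X_N)$ be a list of lattice polytopes whose Minkowski sum
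\[
 Z(X):=X_1+\cdots+X_N
\]
has dimension $d$. A vector $x$ is identified with the segment $[0,x]$, so that $Z(X)$ is a zonotope when $X$ is a list of vectors. Such a list is \emph{totally unimodular} if each basis of $U$ that it contains generates $\Lambda$.

The support function of a compact set $Q\subseteq U$ is $h_Q(u):=\max_{z\in Q}\pair uz$. For a lattice polytope $Q$ and an integer $k\ge 0$, the lattice points of \emph{depth} at least $k$ form the set
\begin{equation}
 \Dcal_k(Q):=\{z\in\Lambda : \pair uz\le h_Q(u)-k \text{ for all } u\in\Lambda^*\setminus\{0\}\}.
\end{equation}
We put $\Zcal_k(X):=\Dcal_k(Z(X))$. Thus $\Zcal_1(X)$ consists of the interior lattice points.

Let $F\subsetneq U$ be a linear subspace. We denote by $m(F)$ the number of indices $i$ for which $X_i$ is not contained in a translate of $F$. For $p\in\sym(U)$, let $\deg_F p$ be the degree of $p(s+\eta)$ in the variable $\eta\in F^\perp$, with $\deg_F 0=-\infty$. If $b_1,\ldots,b_d$ is a basis of $U$ and $b_1,\ldots,b_j$ span $F$, this is the degree of $p$ in the variables $p_{b_{j+1}},\ldots,p_{b_d}$. For a list of vectors, the spaces of Ardila and Postnikov are
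\begin{equation}
 C_{X,j}=\{p\in\sym(U): \deg_F p\le m(F)+j \text{ for all hyperplanes } F\}.
\end{equation}
For any list $X$ and $k\ge 1$, we define the \emph{$k$th internal $\Pcal$-space}
\begin{equation}
\label{eq:Pk}
 \Pcal_k(X):=\{p\in\sym(U): \deg_F p\le m(F)-k(\codim F+1) \text{ for all } F\subsetneq U\}.
\end{equation}
It is a graded vector space. For a list of vectors, $\Pcal_k(X)\subseteq C_{X,-2k}$, and $\Pcal_1(X)$ is the internal space $\Pcal_-(X)=C_{X,-2}$ \cite[Proposition~1.3]{CL}.

Finally, let $H$ be a connected hypergraph on a set $V$ of at least two vertices. Multiple hyperedges are allowed. Let $X(H)$ be the list of the simplices $\conv\{\one_v:v\in e\}\subseteq\R^V$, one for each hyperedge $e$, where $\one_v$ is a standard basis vector. Up to lattice translations, which we suppress, these are lattice polytopes for $\Lambda=\{z\in\Z^V:\sum_v z_v=0\}$. If $H$ is a graph, then $Z(X(H))$ is its graphical zonotope.

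\begin{Theorem}[Main Theorem]
\label{Theorem:Main}
Let $X$ be a list of lattice polytopes whose sum is full-dimensional and let $k\ge 1$.
\begin{enumerate}
\item The space $\Pcal_k(X)$ is contained in the least space $\Pi(\Zcal_k(X))$.
\item If $X=X(H)$ for a connected hypergraph $H$, then $\Pcal_k(X)=\Pi(\Zcal_k(X))$. In particular, each real-valued function on $\Zcal_k(X)$ has exactly one interpolant in $\Pcal_k(X)$.
\item If $H$ is a graph, then both spaces are equal to $C_{X,-2k}$.
\end{enumerate}
\end{Theorem}

In (ii), an arbitrary inner product is used to view the elements of $\sym(U)$ as functions on $U$. For graphs, the theorem can be stated without mentioning polytopes. Let $\delta(S)$ be the number of edges between $S$ and $V\setminus S$. An orientation is \emph{$k$-arc-connected} if at least $k$ arcs leave each set $S$ with $\emptyset\ne S\subsetneq V$.

\begin{Corollary}
\label{Corollary:Graphs}
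Let $G$ be a connected graph on $V$, let $k\ge 1$, and let
\[
 J_k(G):=\Bigl\langle\, \sum_{v\in V}x_v,\ \Bigl(\sum_{v\in S}x_v\Bigr)^{\max(0,\,\delta(S)-2k+1)} : \emptyset\ne S\subsetneq V\Bigr\rangle\subseteq\R[x_v:v\in V].
\]
The codimension of $J_k(G)$ is the number of indegree sequences of $k$-arc-connected orientations of $G$. Moreover, $J_k(G)$ is spanned by the top-degree parts of the polynomials that vanish on all of these sequences.
\end{Corollary}

The Main Theorem also refines interpolation with the box spline $B_X$. For a totally unimodular list $X$ and $p\in\Pcal_-(X)$, the function $p(D)B_X$ is continuous. For each $f:\Zcal_1(X)\to\R$, exactly one $p^f\in\Pcal_-(X)$ satisfies $p^f(D)B_X=f$ on $\Zcal_1(X)$. Both statements are proved in \cite{Lenz}.

\begin{Corollary}
\label{Corollary:BoxSpline}
Let $X=X(G)$ for a connected loopless graph $G$ and let $k\ge1$. As $f$ runs over the non-zero functions that are supported on $\Zcal_k(X)$, the lowest homogeneous parts of the polynomials $p^f$ span $C_{X,-2k}$.
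\end{Corollary}

The ideal $J_k(G)$ is proper if and only if $G$ is $2k$-edge-connected. Hence Corollary~\ref{Corollary:Graphs} contains the theorem of Nash-Williams \cite{NW} that such a graph has a $k$-arc-connected orientation. In the same way, part (ii) contains its extension to hypergraphs \cite{FKK}. Neither result is used in the proof. Applying part (i) to the constant polynomial extends the theorem of Nash-Williams to regular matroids.

\begin{Corollary}
\label{Corollary:Orientations}
Let $k\ge 1$.
\begin{enumerate}
\item Let $X$ be a totally unimodular list such that $m(F)\ge k(\codim F+1)$ for all $F\subsetneq U$. Then the signs of the vectors in $X$ can be changed so that each open half-space bounded by a linear hyperplane contains at least $k$ of them.
\item Let $G$ be a graph in which each connected subgraph $G'$ that contains a cycle satisfies $(k-1)\abs{E(G')}\le k(\abs{V(G')}-2)$. Then $G$ has an orientation in which each cycle has at least $k$ edges in either direction. For $k=2$, this says that $G$ is the cover graph of a poset.
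\end{enumerate}
\end{Corollary}

Orientations of this kind are studied in \cite{Pretzel} and, under the name of neighbourly reorientations, in \cite{HKM}.

\begin{Remark}
\label{Remark:Geometry}
Definition \eqref{eq:Pk} has a geometric origin. Colin Crowley and Matt Larson \cite{CL} identify kernels of power ideals with spaces of sections on the augmented wonderful variety $W$ of a list of vectors. By their formula for the canonical bundle, $\Pcal_k(X)\otimes\CC$ is the space of sections of $\omega_W^{\otimes k}\otimes\mathcal O(1,\ldots,1)$. Likewise, $\Zcal_k(X)$ indexes twisted pluricanonical forms on a resolution of the toric variety of $Z(X)$. Passing to the least space amounts to degenerating the torus to a vector space. Part (i) is therefore an analogue of the lower semicontinuity of plurigenera (see \cite{Takayama}). Our proof follows the method of Yum-Tong Siu \cite{Siu98,Siu02}, in the simplified form due to Mihai P\u{a}un \cite{Paun}. No algebraic geometry is needed to read it. The only deep input is the Ohsawa--Takegoshi extension theorem.
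\end{Remark}

\begin{Remark}
For $k\ge2$, parts (ii) and (iii) do not extend to all totally unimodular lists (see Example~\ref{Example:Cographic}). We do not treat the odd values $j\le -3$. For even $j$, we identify the grading of $C_{X,j}$ with that of a least space, but we do not give a closed formula for the Hilbert series.
\end{Remark}

\subsection*{Organisation of the article}
Section~\ref{Section:Least} collects facts about least spaces. Section~\ref{Section:Graphs} contains everything that is specific to graphs and hypergraphs. In Section~\ref{Section:Growth} we turn the degree conditions in \eqref{eq:Pk} into a growth estimate. In Section~\ref{Section:Extension} we prove an integral criterion for membership in a least space, and in Section~\ref{Section:Iteration} we iterate it to obtain the Main Theorem. The corollaries are derived in Section~\ref{Section:Applications}.

\section{Least spaces}
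\label{Section:Least}

The material in this section is standard \cite{BR,HR,RR}. We include the short proofs.

For a non-zero power series $g$, let $g_\downarrow$ be its non-zero homogeneous part of lowest degree. For a non-zero polynomial $q$, let $q_\uparrow$ be its part of highest degree. For a finite set $\Theta\subseteq U$, we define
\[
 \Exp(\Theta):=\spa\{e^{p_z}:z\in\Theta\}\quad\text{and}\quad \Pi(\Theta):=\spa\{g_\downarrow: 0\ne g\in\Exp(\Theta)\}\subseteq\sym(U).
\]
A polynomial function $q$ on $U$ defines a differential operator $q(D)$ on $U^*$, and $q(D)e^{p_z}=q(z)e^{p_z}$.

\begin{Lemma}
\label{Lemma:Least}
Let $\Theta,\Theta'\subseteq U$ be finite.
\begin{enumerate}
\item There is a basis of $\Exp(\Theta)$ whose lowest parts form a basis of $\Pi(\Theta)$. Hence $\dim\Pi(\Theta)=\abs\Theta$, and each non-zero homogeneous element of $\Pi(\Theta)$ is the lowest part of an element of $\Exp(\Theta)$.
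\item The space $\Pi(\Theta)$ grows with $\Theta$ and does not change when $\Theta$ is translated. Moreover, $\Pi(\Theta)\,\Pi(\Theta')\subseteq\Pi(\Theta+\Theta')$.
\item If a non-zero polynomial $q$ vanishes on $\Theta$, then $q_\uparrow(D)$ annihilates $\Pi(\Theta)$.
\item Identify $U$ and $U^*$ by an inner product. Then each function $\Theta\to\R$ is the restriction of exactly one element of $\Pi(\Theta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), choose a basis that is adapted to the filtration by the order of vanishing at $0$. Part (ii) follows from $(gg')_\downarrow=g_\downarrow g'_\downarrow$. For (iii), let $0\ne g\in\Exp(\Theta)$. Then $q(D)g=0$, and $q_\uparrow(D)g_\downarrow$ is the homogeneous part of $q(D)g$ of degree $\deg g_\downarrow-\deg q$. For (iv), suppose that $0\neq q\in\Pi(\Theta)$ vanishes on $\Theta$. Since $\Pi(\Theta)$ is graded, (iii) gives $q_\uparrow(D)q_\uparrow=0$. This is impossible for a non-zero real form. So restriction to $\Theta$ is injective, and it is bijective by (i).
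\end{proof}

From now on we fix a lattice basis, so that $\Lambda=\Z^d$ and $\sym(U)=\R[s_1,\ldots,s_d]$. The substitution $s_i\mapsto\log(1+s_i)$ preserves lowest parts. For $\Theta\subseteq\Z^d$, we may therefore replace $e^{p_z}$ by
\begin{equation}
\label{eq:Binomial}
 (1+s)^z:=(1+s_1)^{z_1}\cdots(1+s_d)^{z_d}
\end{equation}
in the definition of $\Pi(\Theta)$ and in Lemma~\ref{Lemma:Least}(i).

\begin{Example}
\label{Example:Simplex}
Let $\Delta$ be the convex hull of $0$ and the lattice basis. The polynomials $(1+s)^z$ with $z\in n\Delta\cap\Z^d$ span the space of all polynomials of degree at most $n$. Hence this space is $\Pi(n\Delta\cap\Z^d)$.
\end{Example}

\section{Graphs and hypergraphs}
\label{Section:Graphs}

Throughout this section, $H$ is a connected hypergraph on $V$, $X=X(H)$, and $k\ge 1$. We have $U^*=\R^V/\R\one_V$ and $\Lambda^*=\Z^V/\Z\one_V$, where $\one_S$ is the indicator vector of $S$. We write $z(S):=\sum_{v\in S}z_v$.

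An \emph{orientation} of $H$ selects a \emph{head} in each hyperedge. Its \emph{indegree sequence} records how often each vertex is a head. A hyperedge \emph{leaves} $S$ if it meets $S$ and its head is not in $S$. As for graphs, the orientation is $k$-arc-connected if at least $k$ hyperedges leave each $S$ with $\emptyset\ne S\subsetneq V$.

\begin{Lemma}
\label{Lemma:Indegree}
The set $\Zcal_k(X)$ consists of the indegree sequences of the $k$-arc-connected orientations of $H$.
\end{Lemma}

\begin{proof}
The lattice points of $Z(X)$ are the indegree sequences of orientations, because the incidence matrix of a bipartite graph is totally unimodular. Let $z$ be the indegree sequence of an orientation and let $h=h_{Z(X)}$. Then $h(u)=\sum_e\max_{v\in e}u_v$, so $h(\one_S)-z(S)$ is the number of hyperedges that leave $S$. For a non-constant vector $u\in\Z^V$, put $S_t:=\{v:u_v\ge t\}$. Then
\[
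 h(u)-\pair uz=\sum_{\min u<t\le\max u}\bigl(h(\one_{S_t})-z(S_t)\bigr),
\]
where $t$ runs over integers. Hence it suffices to test the depth on the vectors $\one_S$.
\end{proof}

Let $\pi=(S_1,\ldots,S_r)$ be a partition of $V$ into $\abs\pi=r\ge 2$ blocks. Let $e(\pi)$ be the number of hyperedges that meet at least two blocks, and let
\[
 F_\pi:=\{z\in U: z(S_1)=\cdots=z(S_r)=0\}.
\]
This subspace has codimension $r-1$, the vectors $\one_{S_i}$ span $F_\pi^\perp$, and $m(F_\pi)=e(\pi)$.

\begin{Lemma}
\label{Lemma:Partitions}
A polynomial $p\in\sym(U)$ lies in $\Pcal_k(X)$ if and only if
\begin{equation}
\label{eq:Partitions}
 \deg_{F_\pi}p\le e(\pi)-k\abs\pi\quad\text{for all partitions $\pi$ with $\abs\pi\ge 2$.}
\end{equation}
\end{Lemma}

\begin{proof}
These conditions are among those in \eqref{eq:Pk}. Conversely, let $F\subsetneq U$. Keep the hyperedges whose simplices lie in a translate of $F$, and let $\pi$ be the partition of $V$ into the resulting connected components. Then $F_\pi\subseteq F$ and $m(F)=e(\pi)$. Since $\deg_Fp\le\deg_{F_\pi}p$ and $1\le\codim F\le\abs\pi-1$, the condition for $F_\pi$ implies the condition for $F$.
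\end{proof}

\begin{Proposition}
\label{Proposition:Upper}
We have $\Pi(\Zcal_k(X))\subseteq\Pcal_k(X)$.
\end{Proposition}

\begin{proof}
We may assume that $\Zcal_k(X)\ne\emptyset$. Let $\pi=(S_1,\ldots,S_r)$ with $r\ge 2$, let $n_i$ be the number of hyperedges contained in $S_i$, and put $t_i(z):=z(S_i)-n_i-k$. For an indegree sequence $z$, the number of hyperedges that leave $V\setminus S_i$ is $z(S_i)-n_i$. So on $\Zcal_k(X)$, the functions $t_1,\ldots,t_r$ take non-negative integer values with sum $n:=e(\pi)-kr$. In particular, $n\ge0$.

Let $a_1,\ldots,a_r$ be non-negative integers with sum $n+1$. At each point of $\Zcal_k(X)$, we have $t_i<a_i$ for some $i$. Hence $\prod_i\binom{t_i}{a_i}$ vanishes on $\Zcal_k(X)$. By Lemma~\ref{Lemma:Least}(iii), the operator $\prod_iD_{\one_{S_i}}^{a_i}$ annihilates the least space. This proves \eqref{eq:Partitions}.
\end{proof}

For graphs, only partitions with two blocks are needed.

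\begin{Proposition}
\label{Proposition:Cuts}
Let $H$ be a graph and let $p\in\sym(U)$. Suppose that $p$ has degree at most $\delta(S)-2k$ in the direction $\one_S$ whenever $\emptyset\ne S\subsetneq V$. Then $p\in\Pcal_k(X)$.
\end{Proposition}

\begin{proof}
Let $p\ne0$, let $\pi=(S_1,\ldots,S_r)$ with $r\ge2$, and put $w_i:=\delta(S_i)-2k$ and $n:=\deg_{F_\pi}p$. For a generic point $s$, the polynomial $\tau\mapsto p(s+\sum_i\tau_i\one_{S_i})$ on $\R^r$ has degree $n$. Let $g$ be its top-degree part. It has degree at most $w_i$ in $\tau_i$. It is invariant under translation by $(1,\ldots,1)$, since $\one_V=0$ in $U^*$. Therefore $g$ vanishes to order $n$ at $(1,\ldots,1)$, and so does
\[
 \tau_1^{w_1}\cdots\tau_r^{w_r}\,g(1/\tau_1,\ldots,1/\tau_r).
\]
This is a non-zero polynomial of degree $\sum_iw_i-n$. Hence $2n\le\sum_iw_i$. Each edge between two blocks is counted twice in $\sum_i\delta(S_i)$, so $\sum_iw_i=2e(\pi)-2kr$. This proves \eqref{eq:Partitions}.
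\end{proof}

\begin{Example}
Let $H$ be the complete graph on $n=2k+2$ vertices. Then $\delta(S)-2k\ge\min(\abs S,n-\abs S)$, with equality for single vertices. So $C_{X,-2k}$ consists of the multilinear polynomials in $n$ variables that are annihilated by the sum of the partial derivatives. Its part of degree $i\le n/2$ has dimension $\binom ni-\binom n{i-1}$. The total dimension $\binom n{k+1}$ counts the sequences with $k+1$ entries equal to $k$ and $k+1$ entries equal to $k+1$. These are the points of $\Zcal_k(X)$.
\end{Example}

\section{Growth estimates}
\label{Section:Growth}

We return to an arbitrary list $X$ of lattice polytopes and evaluate polynomials at complex points $s\in\CC^d$. The letter $C$ denotes positive constants that do not depend on $s$, and $\lambda$ denotes Lebesgue measure.

Choose a vertex $v_i$ of $X_i$, and let $Y_i$ be the set of the differences $v-v_i$, where $v$ is another vertex of $X_i$. The set $Y:=Y_1\cup\cdots\cup Y_N$ spans $U$. For $y\in Y$, let $[y]$ denote the function $\max(1,\abs{p_y})$ on $\CC^d$. We define three further functions:
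\begin{equation}
\label{eq:Weights}
 \alpha:=\max(1,\abs{s_1},\ldots,\abs{s_d}),\qquad
 \rho:=\prod_{i=1}^N\max_{y\in Y_i}\,[y],\qquad
 \kappa:=\alpha\,\min_B\prod_{y\in B}[y].
\end{equation}
Here $B$ runs over the bases of $U$ contained in $Y$, and an empty maximum is $1$. All three functions are at least $1$, and $\rho\le C\alpha^N$.

\begin{Lemma}
\label{Lemma:Growth}
If $p\in\Pcal_k(X)$, then $\abs p\le C\rho\,\kappa^{-k}$.
\end{Lemma}

\begin{proof}
Fix $s\in\CC^d$. Go through $Y$ in the order of increasing $[y](s)$ and keep each vector that is not in the span of its predecessors. This gives a basis $b_1,\ldots,b_d$. Put $F_j:=\spa(b_1,\ldots,b_j)$, $r_j:=[b_j](s)$, and $r_0:=1$. Then $r_0\le r_1\le\cdots\le r_d$, and
\begin{equation}
\label{eq:Greedy}
 [y](s)\ge r_{j+1}\quad\text{for } y\in Y\setminus F_j.
\end{equation}
Expand $p$ in the monomials $p_{b_1}^{a_1}\cdots p_{b_d}^{a_d}$. As $Y$ contains only finitely many bases, the sum of the absolute values of the coefficients is bounded independently of $s$. By \eqref{eq:Pk}, the absolute value at $s$ of each monomial that occurs is at most
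\[
 \prod_{j=1}^dr_j^{a_j}=\prod_{j=0}^{d-1}\Bigl(\frac{r_{j+1}}{r_j}\Bigr)^{a_{j+1}+\cdots+a_d}
 \le\prod_{j=0}^{d-1}\Bigl(\frac{r_{j+1}}{r_j}\Bigr)^{m(F_j)-k(d-j+1)}.
\]
Let $j(i)$ be the least $j\ge 0$ with $Y_i\subseteq F_j$. Then $m(F_j)$ is the number of indices $i$ with $j<j(i)$, so the right-hand side equals
\[
 \frac{r_{j(1)}\cdots r_{j(N)}}{(r_d\cdot r_1r_2\cdots r_d)^k}.
\]
By \eqref{eq:Greedy}, the numerator is at most $\rho(s)$. Since $\alpha(s)\le Cr_d$, we also have $\kappa(s)\le Cr_d\cdot r_1\cdots r_d$.
\end{proof}

\begin{Lemma}
\label{Lemma:Integrable}
The function $\alpha\kappa^{-2}$ is integrable on $\CC^d$, and hence so is $\kappa^{-2}$.
\end{Lemma}

\begin{proof}
Since $[y]\le C\alpha$, we have
\[
 \alpha\kappa^{-2}\le\sum_B\alpha^{-1}\prod_{y\in B}[y]^{-2}\le C\sum_B\prod_{y\in B}[y]^{-2-1/d}.
\]
In the coordinates $(p_y)_{y\in B}$, each summand is a product of integrable functions of one complex variable.
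\end{proof}

\section{Holomorphic extension}
\label{Section:Extension}

In this section we show that a polynomial that is small compared with known elements of a least space belongs to the least space of a smaller set of lattice points. We use the Ohsawa--Takegoshi theorem \cite{OT}, in a form that allows unbounded domains \cite[Theorem~1]{Blocki}.

\begin{Theorem}[Ohsawa--Takegoshi]
\label{Theorem:OT}
Let $\Omega\subseteq\{(s,t)\in\CC^d\times\CC:\abs t<1\}$ be a pseudoconvex domain, let $\varphi$ be plurisubharmonic on $\Omega$, and let $\Omega_0:=\Omega\cap\{t=0\}$. Every holomorphic function $f$ on $\Omega_0$ with $\int_{\Omega_0}\abs f^2e^{-\varphi}\,\di\lambda<\infty$ extends to a holomorphic function $\Phi$ on $\Omega$ with $\int_\Omega\abs\Phi^2e^{-\varphi}\,\di\lambda<\infty$.
\end{Theorem}

By a \emph{system} we mean a finite non-empty set $\Gcal$ of non-zero homogeneous elements of $\sym(U)$, possibly of different degrees. We put $\|\Gcal\|(s):=\max_{g\in\Gcal}\abs{g(s)}$. The product $\Gcal\Gcal':=\{gg':g\in\Gcal,\ g'\in\Gcal'\}$ is again a system, and $\|\Gcal\Gcal'\|=\|\Gcal\|\,\|\Gcal'\|$.

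\begin{Proposition}
\label{Proposition:Criterion}
For $j=1,\ldots,r$, let $\Theta_j\subseteq\Z^d$ be finite, let $\Gcal_j\subseteq\Pi(\Theta_j)$ be a system, and let $c_j>0$ be real. Let $v\in\R^d$ and
\[
 K:=v+c_1\conv(\Theta_1)+\cdots+c_r\conv(\Theta_r).
\]
If $f\in\sym(U)$ satisfies
\begin{equation}
\label{eq:Criterion}
 \int_{\CC^d}\frac{\abs f^2}{\|\Gcal_1\|^{2c_1}\cdots\|\Gcal_r\|^{2c_r}}\,\di\lambda<\infty,
\end{equation}
then $f\in\Pi(\interior(K)\cap\Z^d)$.
\end{Proposition}

\begin{proof}
\emph{Extension:}
Let
\[
 \Omega:=\{(s,t)\in\CC^d\times\CC:\abs t<1\text{ and }1+ts_i\ne0\text{ for all }i\}.
\]
As the complement of a hypersurface in a convex domain, $\Omega$ is a pseudoconvex domain. We have $\Omega_0=\CC^d$. For $0<\abs t<1$, the coordinates $w_i:=1+ts_i$ identify the fibre over $t$ with $(\CC^*)^d$.

Suppose that $L$ is a Laurent polynomial and that $g=L(1+s)_\downarrow$ has degree $n$. Then
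\begin{equation}
\label{eq:Lift}
 \tilde g(s,t):=t^{-n}L(1+ts)
\end{equation}
extends holomorphically to $\Omega$, with $\tilde g(s,0)=g(s)$. By Lemma~\ref{Lemma:Least}(i) and \eqref{eq:Binomial}, we can choose such an $L$ for each $g\in\Gcal_j$, with all exponents in $\Theta_j$. Put
\[
 \varphi:=\sum_{j=1}^r2c_j\log\max_{g\in\Gcal_j}\abs{\tilde g}+\sum_{i=1}^d2(1+v_i)\log\abs{1+ts_i}.
\]
The first sum is plurisubharmonic. The second one is pluriharmonic on $\Omega$ and vanishes on $\Omega_0$. By \eqref{eq:Criterion} and Theorem~\ref{Theorem:OT}, there is a holomorphic function $\Phi$ on $\Omega$ with $\Phi(s,0)=f(s)$ and $\int_\Omega\abs\Phi^2e^{-\varphi}\,\di\lambda<\infty$.

\emph{Exponents:}
On the fibre over $t\ne0$, we have a Laurent expansion $\Phi=\sum_{z\in\Z^d}a_z(t)w^z$. By Cauchy's formula, each $a_z$ is holomorphic on the punctured disc. Write $w_i=e^{\tau_i+\sqrt{-1}\,\theta_i}$. On the fibre,
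\[
 \di\lambda(s)=\abs t^{-2d}\abs{w_1\cdots w_d}^2\,\di\tau\,\di\theta
 \quad\text{and}\quad
 \abs{\tilde g}\le C_t\,e^{h_{\Theta_j}(\tau)}\ \text{ for } g\in\Gcal_j,
\]
where $C_t$ depends on $t$ but not on $w$. Since $h_K(\tau)=\pair\tau v+\sum_jc_jh_{\Theta_j}(\tau)$, the measure $e^{-\varphi}\di\lambda(s)$ dominates a positive multiple of $e^{-2h_K(\tau)}\di\tau\,\di\theta$. The theorems of Fubini and Parseval now show that
\begin{equation}
\label{eq:Parseval}
 \sum_{z\in\Z^d}\abs{a_z(t)}^2\int_{\R^d}e^{2\pair\tau z-2h_K(\tau)}\,\di\tau<\infty
\end{equation}
for almost all $t$.

Suppose that $z\notin\interior(K)$. Then $\pair{\tau_0}z\ge h_K(\tau_0)$ for some $\tau_0\ne0$. As $h_K$ is sublinear, the integrand in \eqref{eq:Parseval} is non-decreasing in the direction $\tau_0$, so the integral is infinite. Hence $a_z$ vanishes almost everywhere, and therefore identically. We have shown that for every $t\ne0$, the function $\Phi(\cdot,t)$ lies in
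\[
 E_t:=\spa_\CC\{(1+ts)^z:z\in\Theta\},\quad\text{where }\Theta:=\interior(K)\cap\Z^d.
\]

\emph{Passing to the limit:}
By Lemma~\ref{Lemma:Least}(i), the Laurent polynomials with exponents in $\Theta$ have a basis $L_1,\ldots,L_M$ such that the forms $g_i:=L_i(1+s)_\downarrow$ are a basis of $\Pi(\Theta)$. Define $\tilde g_i$ by \eqref{eq:Lift}. For $t\ne0$, the functions $\tilde g_i(\cdot,t)$ span $E_t$.

Fix $n\ge 0$ that is at least the degree of $f$ and of each $g_i$. Consider the Taylor polynomials of order $n$ at $s=0$ of the $M+1$ functions $\tilde g_1(\cdot,t),\ldots,\tilde g_M(\cdot,t),\Phi(\cdot,t)$. They depend continuously on $t$ and are linearly dependent for $t\ne0$. So they are linearly dependent for $t=0$, where they are equal to $g_1,\ldots,g_M,f$. These polynomials are real and the $g_i$ are linearly independent. Hence $f\in\Pi(\Theta)$. This includes the case $M=0$, where $f=0$.
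\end{proof}

\section{Iteration}
\label{Section:Iteration}

One application of Proposition~\ref{Proposition:Criterion} gains one unit of depth. We cannot simply repeat it $k$ times, because we do not know enough polynomials at the intermediate depths. Following Siu, we pass to a high power of $p$ and add an auxiliary polytope, which supplies such polynomials. At the end we take a root.

Two observations will be used. Let $Q$ and $Q'$ be lattice polytopes and let $n\ge0$. Since support functions are additive,
\begin{equation}
\label{eq:DepthSum}
 \Dcal_n(Q)+(Q'\cap\Lambda)\subseteq\Dcal_n(Q+Q').
\end{equation}
Since a strict inequality between integers has a gap of at least one,
\begin{equation}
\label{eq:DepthInterior}
 \interior(\conv\Dcal_n(Q))\cap\Lambda\subseteq\Dcal_{n+1}(Q).
\end{equation}
Together with Lemma~\ref{Lemma:Integrable} and Proposition~\ref{Proposition:Criterion} for $r=c_1=1$ and $v=0$, the inclusion \eqref{eq:DepthInterior} gives the following statement.

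\begin{Lemma}
\label{Lemma:Step}
Let $\Gcal\subseteq\Pi(\Dcal_n(Q))$ and $\Gcal'$ be systems with $\|\Gcal'\|\le C\kappa^{-1}\|\Gcal\|$. Then $\Gcal'\subseteq\Pi(\Dcal_{n+1}(Q))$.
\end{Lemma}

We now construct the systems that we need. Write $Z:=Z(X)$. Let $\Rcal$ be the product of the $N$ systems $\{1\}\cup\{p_y:y\in Y_i\}$. The lowest part of $e^{p_v}-e^{p_{v_i}}$ is $p_{v-v_i}$. By Lemma~\ref{Lemma:Least}(ii), we obtain
\begin{equation}
\label{eq:R}
 \Rcal\subseteq\Pi(Z\cap\Lambda)\quad\text{and}\quad\|\Rcal\|=\rho.
\end{equation}
For $S\subseteq Y$, let $p_S:=\prod_{y\in S}p_y$, and put
\[
 \Acal:=\{1,s_1,\ldots,s_d\}\,\{p_S:S\subseteq Y\},\qquad
 \Bcal:=\{p_S:S\subseteq Y\text{ and }Y\setminus S\text{ spans }U\}.
\]
Then $\|\Acal\|=\alpha\prod_{y\in Y}[y]$ and $\|\Bcal\|=\max_B\prod_{y\in Y\setminus B}[y]=\kappa^{-1}\|\Acal\|$. Hence the systems $\Vcal_j:=\Acal^{k-j}\Bcal^j$ satisfy
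\begin{equation}
\label{eq:V}
 \|\Vcal_j\|=\kappa^{-j}\|\Vcal_0\|\quad\text{for }0\le j\le k-1,\qquad\text{and}\qquad\|\Vcal_0\|\ge1.
\end{equation}
By Example~\ref{Example:Simplex}, there is a lattice polytope $T$ with $\Vcal_0\subseteq\Pi(T\cap\Lambda)$.

\begin{Proposition}
\label{Proposition:Tower}
Let $p\in\Pcal_k(X)$ be non-zero and homogeneous. Then
\[
 p^\ell\,\Vcal_j\subseteq\Pi\bigl(\Dcal_{\ell k+j}(\ell Z+T)\bigr)\quad\text{for all }\ell\ge0\text{ and }0\le j\le k-1.
\]
\end{Proposition}

\begin{proof}
We use induction on $n=\ell k+j$. For $n=0$, this is the choice of $T$. Suppose that the statement holds for $(\ell,j)$.

If $j<k-1$, then $\|p^\ell\Vcal_{j+1}\|=\kappa^{-1}\|p^\ell\Vcal_j\|$ by \eqref{eq:V}. Lemma~\ref{Lemma:Step} gives the statement for $(\ell,j+1)$.

Let $j=k-1$. By \eqref{eq:R}, \eqref{eq:DepthSum}, and Lemma~\ref{Lemma:Least}(ii), the system $\Gcal:=p^\ell\,\Vcal_{k-1}\Rcal$ is contained in $\Pi(\Dcal_n((\ell+1)Z+T))$. Lemma~\ref{Lemma:Growth} and \eqref{eq:V} give
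\[
 \|p^{\ell+1}\Vcal_0\|\le C\abs p^\ell\rho\,\kappa^{-k}\|\Vcal_0\|=C\kappa^{-1}\|\Gcal\|.
\]
Now Lemma~\ref{Lemma:Step} gives the statement for $(\ell+1,0)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For part (i), let $p\in\Pcal_k(X)$ be non-zero and homogeneous. Put $\varepsilon:=1/(2N)$ and fix a point $z_0\in\interior(Z)$. The function $h_Z(u)-\pair u{z_0}$ is bounded below by a positive multiple of the norm of $u$. We can therefore choose an integer $\ell\ge1$ such that
\begin{equation}
\label{eq:ChoiceEll}
 \frac{k-1}\ell\,h_T(u)\le\varepsilon\bigl(h_Z(u)-\pair u{z_0}\bigr)\quad\text{for all }u\in U^*.
\end{equation}
We apply Proposition~\ref{Proposition:Criterion} to $f=p$, $v=\varepsilon z_0/k$, and
\begin{align*}
 \Gcal_1&=p^\ell\,\Vcal_0,&\Theta_1&=\Dcal_{\ell k}(\ell Z+T),&c_1&=\frac{k-1}{k\ell},\\
 \Gcal_2&=\Rcal,&\Theta_2&=Z\cap\Lambda,&c_2&=\frac{1-\varepsilon}k.
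\end{align*}
If $k=1$, the first line is omitted. The inclusions $\Gcal_j\subseteq\Pi(\Theta_j)$ hold by Proposition~\ref{Proposition:Tower} and \eqref{eq:R}.

\emph{Integrability:}
We use $\|\Vcal_0\|\ge1$, Lemma~\ref{Lemma:Growth}, and $\rho\le C\alpha^N$. Outside the zero set of $p$, they give
\[
 \frac{\abs p}{\|\Gcal_1\|^{c_1}\|\Gcal_2\|^{c_2}}
 \le\Bigl(\frac{\abs p}\rho\Bigr)^{1/k}\rho^{\varepsilon/k}\le C\kappa^{-1}\alpha^{1/2}.
\]
So \eqref{eq:Criterion} holds by Lemma~\ref{Lemma:Integrable}, and $p\in\Pi(\interior(K)\cap\Lambda)$.

\emph{Depth:}
Let $u\in\Lambda^*\setminus\{0\}$. Then $h_{\Theta_1}(u)\le\ell h_Z(u)+h_T(u)-\ell k$. Hence
\begin{align*}
 h_K(u)&\le\frac{k-1}k\Bigl(h_Z(u)+\frac{h_T(u)}\ell-k\Bigr)+\frac{1-\varepsilon}k\,h_Z(u)+\frac\varepsilon k\pair u{z_0}\\
 &=h_Z(u)-(k-1)+\frac1k\Bigl(\frac{k-1}\ell\,h_T(u)-\varepsilon\bigl(h_Z(u)-\pair u{z_0}\bigr)\Bigr).
\end{align*}
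By \eqref{eq:ChoiceEll}, this is at most $h_Z(u)-(k-1)$. An interior lattice point $z$ of $K$ thus satisfies $\pair uz<h_Z(u)-(k-1)$. Both sides are integers, so $\pair uz\le h_Z(u)-k$. This shows that $\interior(K)\cap\Lambda\subseteq\Zcal_k(X)$, and hence $p\in\Pi(\Zcal_k(X))$. Since $\Pcal_k(X)$ is graded, part (i) follows.

Part (ii) follows from (i), Proposition~\ref{Proposition:Upper}, and Lemma~\ref{Lemma:Least}(iv). For part (iii), recall that $\Pcal_k(X)\subseteq C_{X,-2k}$. The hyperplane $F=\{z:z(S)=0\}$ has $m(F)=\delta(S)$, so the opposite inclusion is Proposition~\ref{Proposition:Cuts}.
\end{proof}

\section{Box splines and orientations}
\label{Section:Applications}

It remains to prove the three corollaries and to show that the hypotheses in parts (ii) and (iii) of the Main Theorem cannot be replaced by total unimodularity.

\begin{proof}[Proof of Corollary~\ref{Corollary:Graphs}]
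Let $X=X(G)$. The linear generator of $J_k(G)$ has kernel $\sym(U)$, and the other generators impose the conditions in Proposition~\ref{Proposition:Cuts}. So the kernel of $J_k(G)$ is $\Pcal_k(X)=\Pi(\Zcal_k(X))$. Hence $J_k(G)$ has codimension $\abs{\Zcal_k(X)}$, and Lemma~\ref{Lemma:Indegree} gives the first claim.

A homogeneous ideal is the annihilator of its kernel. By Lemma~\ref{Lemma:Least}(iii), applied in $\R^V$, the top-degree parts of the polynomials that vanish on $\Zcal_k(X)$ lie in $J_k(G)$. They span an ideal of codimension $\abs{\Zcal_k(X)}$, so they span $J_k(G)$.
\end{proof}

The next proof is a computation of Strang--Fix type. It uses standard properties of box splines \cite{BHR}. An explicit formula for $p^f$ is given in \cite{LenzTodd}.

\begin{proof}[Proof of Corollary~\ref{Corollary:BoxSpline}]
Let $f\ne0$ be a function on $\Zcal_1(X)$, and let $n$ be the degree of $(p^f)_\downarrow$. The internal space is contained in the central one. We can therefore write $p^f=\sum_Sc_Sp_S$, where $S$ runs over sublists of $X$ such that $\abs S\ge n$ and $X\setminus S$ spans $U$. Then
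\[
 p^f(D)B_X=\sum_Sc_S\Bigl(\prod_{x\in S}\nabla_x\Bigr)B_{X\setminus S},\quad\text{where }\nabla_xg:=g-g(\cdot-x).
\]
Fix a vector $w$ that lies in no hyperplane spanned by vectors of $X$, and put $b_S(z):=\lim_{t\downarrow0}B_{X\setminus S}(z+tw)$ for $z\in\Lambda$. The lattice translates of a box spline form a partition of unity, so $\sum_zb_S(z)=1$. The function $p^f(D)B_X$ is continuous, and thus it vanishes on $\Lambda\setminus\Zcal_1(X)$. We obtain
\[
 \sum_{z\in\Zcal_1(X)}f(z)e^{p_z}=\sum_Sc_S\prod_{x\in S}(1-e^{p_x})\sum_{z\in\Lambda}b_S(z)e^{p_z}.
\]
The lowest part of the right-hand side is $(-1)^n(p^f)_\downarrow$. As $f$ runs over the non-zero functions supported on $\Zcal_k(X)$, the left-hand side runs over the non-zero elements of $\Exp(\Zcal_k(X))$. So the forms $(p^f)_\downarrow$ span $\Pi(\Zcal_k(X))=C_{X,-2k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary:Orientations}]
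(i) The hypothesis says that $1\in\Pcal_k(X)$. By the Main Theorem, there is a point $z\in\Zcal_k(X)$. By total unimodularity, $z$ is the sum of a sublist $A\subseteq X$. Change the signs of the vectors in $A$.

Let $u\in\Lambda^*$ be a primitive normal of a hyperplane spanned by vectors of $X$. It takes only the values $0$ and $\pm1$ on $X$. Hence $h_{Z(X)}(u)-\pair uz$ is the number of the new vectors on which $u$ is positive, and this number is at least $k$. An arbitrary $\eta\in U^*\setminus\{0\}$ lies in the relative interior of a cone of the arrangement $\{x^\perp:x\in X,\ x\neq 0\}$. Each ray of this cone is spanned by such a normal $u$, and $\eta$ is positive on each of the new vectors on which $u$ is positive.

(ii) We may assume that $G$ has a cycle. Fix a reference orientation. Let $U^*$ be the space of real circulations, $\Lambda^*$ the lattice of integral circulations, and $X$ the list of the coordinate functionals, one for each edge. This \emph{cographic} list is totally unimodular.

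Let $F\subsetneq U$, and let $G'$ be the union of the supports of the circulations in $F^\perp$. Then $m(F)=\abs{E(G')}$, and $\codim F$ is at most the cycle rank of $G'$. Each component $G''$ of $G'$ contains a cycle, and the hypothesis can be written as
\[
 \abs{E(G'')}\ge k\bigl(\abs{E(G'')}-\abs{V(G'')}+1\bigr)+k.
\]
Summing over the components gives $m(F)\ge k(\codim F+1)$. Now apply (i) to the half-spaces given by the two unit circulations around each cycle.
\end{proof}

\begin{Example}
\label{Example:Cographic}
Let $k=2$ and let $X$ be the cographic list of $K_{3,3}$. Then $d=4$ and $m(\{0\})=9<10$, so $\Pcal_2(X)=\{0\}$. Direct all edges from one side to the other. The entries of each circulation then sum to zero, so $h_{Z(X)}(u)=\frac12\sum_e\abs{u_e}\ge2$ for $u\in\Lambda^*\setminus\{0\}$. Hence $0\in\Zcal_2(X)$, and the inclusion in part (i) of the Main Theorem is strict.

Now let $X$ be the cographic list of the Gr\"otzsch graph. It has no triangles, so $1\in C_{X,-4}$. It is not a cover graph (see \cite{Pretzel}). By the proof of Corollary~\ref{Corollary:Orientations}, $\Zcal_2(X)$ is therefore empty. Thus neither $\Pcal_2(X)$ nor $C_{X,-4}$ is the least space for all totally unimodular lists. A simple description is hardly to be expected here, since it is NP-hard to recognise cover graphs \cite{NR}.
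\end{Example}

\end{document}
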